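\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pc}{p_{\mathrm c}}
\DeclareMathOperator{\Var}{Var}

\title{Ballistic annihilation with partial reactivity:\\ Phase transition and threshold asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Particles start from a Poisson process on the line. Each is static with probability $p$, and otherwise moves at unit speed in a random direction. Two particles that meet annihilate with probability $r$, and otherwise pass through each other. For $r=1$, static particles are known to survive if and only if $p>1/4$. The rate equations, which describe the limit $r\to0$, predict instead that they survive for every $p>0$.

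We prove that a phase transition takes place for every $r>0$, and that its location is asymptotic to $1/\log(1/r)$ as $r\to0$. If the reaction probability of a static particle is changed to $\lambda r$, the threshold is of order $r^{1-\lambda}$ for $\lambda<1$, and tends to $(\lambda-1)/(2\lambda-1)$ for $\lambda>1$. Below our lower bounds for the threshold, the density of moving particles is of order $t^{-1/2}$.

The renewal property behind the known results on three velocities fails as soon as particles can cross. We show instead that the rate equations hold until times of order $r^{-2}$, that a fraction of the initial fluctuations is still present then, and that these fluctuations destroy all remaining static particles.
\end{abstract}

\section{Introduction}

Ballistic annihilation was proposed in the 1980's as a model of reaction kinetics in which transport is by free flight \cite{EF,KS}. Particles are scattered on the line, receive independent velocities, and destroy each other in pairs when they meet. Much of its interest lies in the failure of mean-field theory. With equal densities of velocities $\pm1$, the rate equation predicts a density of order $t^{-1}$. The true order is $t^{-1/2}$, because an interval of length $t$ initially holds an excess of about $\sqrt t$ particles of one type. A similar effect governs two-type diffusive annihilation in low dimensions \cite{BL}.

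In an actual reaction, not every encounter is effective. It is therefore natural to let particles annihilate only with some probability $r$, and pass through each other otherwise. For two velocities, this model was solved by Richardson \cite{Ric} and by Blythe, Evans and Kafri \cite{BEK}; the decay in $t^{-1/2}$ holds for every $r$. For continuous velocities in higher dimension, partial reactivity has been studied through the Boltzmann equation \cite{CDT}.

With three velocities, mean-field theory fails in a more striking way. Let a proportion $p$ of the particles be static, the others having velocity $\pm1$ with equal probability. Krapivsky, Redner and Leyvraz \cite{KRL} showed that the rate equations leave a positive density $pe^{-(1-p)/p}$ of static particles for every $p>0$. Their simulations for $r=1$, and the computations of Droz et al.\ \cite{DRFP}, indicated on the contrary that all static particles die when $p\le1/4$. After partial results in \cite{ST,DJKRSZ}, the value $1/4$ was established by Haslegrave, Sidoravicius and Tournier \cite{HST}. Phase transitions have since been obtained for asymmetric velocities \cite{JL}, for coalescing reactions \cite{BJLRR,ADJLPR} and for clustered static particles \cite{JORS}. We refer to \cite{BiL} for a review from the side of physics.

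In all these three-speed models, every collision removes at least one particle, so that particles never cross. Consequently, a left-moving particle which is still alive cannot have been influenced by anything on its right. This renewal property is the basis of the recursions in the works above, and it is lost for $r<1$. Since the rate equations are the formal limit as $r\to0$, one may ask which of the two pictures is correct when $0<r<1$. To our knowledge it was not known, for any such $r$, whether static particles can die out at all.

The present paper answers this question. There is an extinction phase for every $r>0$ (Theorem~\ref{thm:main}). It disappears as $r\to0$, in agreement with the rate equations, but only logarithmically: the threshold is asymptotic to $1/\log(1/r)$ (Theorem~\ref{thm:asympt}). The result has a simple interpretation. The mean-field density $1/(rt)$ is overtaken by the fluctuation density $t^{-1/2}$ at time $r^{-2}$, when both are equal to $r$. Static particles survive if they have taken over before this time, that is, if their mean-field residue $pe^{-(1-p)/p}$ is roughly larger than $r$. We also allow static particles to have a different reactivity, and find that the logarithm is the borderline between a power law and a positive limit.

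Some of our tools have close relatives in earlier work. Our survival criterion is a crude form of the counting conditions of \cite{ST,HST,JL}. The fact that one extra particle creates a single discrepancy is familiar in annihilating systems; see \cite{BM} for the ballistic case and \cite{CRS} for the diffusive one. The height function that we use goes back to the interface description of the two-speed model \cite{KS}, and Lemma~\ref{lem:conc} is a version of standard concentration bounds for Poisson functionals \cite{Wu}.

\section{Definitions, notations and results}

Let $p\in(0,1)$, $r\in(0,1]$ and $\lambda>0$, with $\lambda r\le1$. Particles start from a Poisson process of intensity $1$ on $\R$. Their velocities are independent, equal to $0$ with probability $p$ and to each of $\pm1$ with probability $\frac{1-p}2$. Each pair of particles with distinct velocities receives an independent \emph{mark}, which declares it \emph{reactive} with probability $r$ if both particles move, and with probability $\lambda r$ if one is static. The model of the introduction is the case $\lambda=1$.

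\subsection{Formal definition of annihilations}

The \emph{line} of a particle started at $x$ with velocity $v$ is $t\mapsto x+vt$. Almost surely, no three lines meet at a point. In a finite system, all particles are initially alive and we go through the meetings of lines in chronological order. If both particles are alive and the pair is reactive, they are annihilated. In any other case nothing happens.

Speeds are at most $1$. Hence the set of particles alive at time $t$ in an interval $I$ depends only on the particles starting within distance $t$ of $I$ and on their mutual marks. This defines the infinite system. Its law is invariant under translations and reflection.

\subsection{Notation}

Let $b(t)$ be the density of static particles alive at time $t$. Let $c(t)$ be that of right-moving ones, which is also that of left-moving ones. Both functions are continuous and nonincreasing. For an interval $I$, let $B_t(I)$ be the number of static particles alive in $I$ at time $t$, and let the \emph{height} $H_t(I)$ be the sum of the velocities of all particles alive in $I$ at time $t$. The height is centered and has finite range of dependence, so we may define
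\[\sigma(t)^2=\lim_{x\to\infty}\frac1x\Var H_t((0,x]).\]
In particular $\sigma(0)^2=1-p$.

Let $N_t$ be the number of particles that cross the origin, while alive, by time $t$. A static particle added at the origin has no effect on the others until it is annihilated. By the Mecke formula \cite[Chapter 4]{LP}, it follows that
\begin{equation}\label{eq:tagged}
b(t)=p\,\E\bigl[(1-\lambda r)^{N_t}\bigr].
\end{equation}

The letter $C$, and the constants implicit in $O(\cdot)$, denote quantities that depend only on $\lambda$ and may change from line to line. Further dependences are indicated by subscripts or stated explicitly.

\subsection{Results}

No monotonicity in $p$ is known, so we consider two thresholds,
\[\pc^-=\inf\{p: b(\infty)>0\},\qquad \pc^+=\sup\{p: b(\infty)=0\}.\]

\begin{theorem}\label{thm:main}
The model has a phase transition for every $r$ and $\lambda$. More precisely, there is $a=a(\lambda)>0$ such that
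\[ar\le\pc^-\le\pc^+\le\tfrac12.\]
\end{theorem}

Our main result locates the transition when reactions are rare.

\begin{theorem}\label{thm:asympt}
Fix $\lambda>0$ and let $r\to0$. The following holds for both $\pc=\pc^-$ and $\pc=\pc^+$.
\begin{enumerate}[a)]
\item If $\lambda=1$, then $\pc\sim1/\log(1/r)$.
\item If $\lambda<1$, then $C^{-1}r^{1-\lambda}\le\pc\le Cr^{1-\lambda}$.
\item If $\lambda>1$, then $\pc\to p_*:=(\lambda-1)/(2\lambda-1)$.
\end{enumerate}
\end{theorem}

The value $p_*$ is the threshold of the rate equations
\begin{equation}\label{eq:rate}
c'=-rc\,(2c+\lambda b),\qquad b'=-2\lambda r\,bc,
\end{equation}
which were solved, with a different parametrization, in \cite[Section 3(b)]{KRL}. For $\lambda\le1$ these equations have no threshold, and the transition is caused entirely by fluctuations.

Even for $\lambda>1$, the equations \eqref{eq:rate} give the wrong long-time behavior in the extinction phase. Say that $p$ is \emph{fluctuation-dominated} if, as $t\to\infty$, the quantity $\sqrt t\,c(t)$ stays bounded away from $0$ and $\infty$, and $b(t)\le t^{-1+o(1)}$. These are the exponents known for $r=\lambda=1$ and $p<1/4$ \cite{HST}.

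\begin{theorem}\label{thm:decay}
Let $p_{\mathrm f}\le\pc^-$ be the largest number such that every $p\in(0,p_{\mathrm f})$ is fluctuation-dominated. Then Theorems \ref{thm:main} and \ref{thm:asympt} remain true with $p_{\mathrm f}$ in place of $\pc^-$.
\end{theorem}

We do not prove that $\pc^-=\pc^+$ for a fixed $r<1$. Theorem~\ref{thm:asympt} shows that their ratio tends to $1$ when $\lambda\ge1$, and stays bounded when $\lambda<1$.

\subsection{Structure of the proofs and organization of the paper}

Section~\ref{sec:main} gives two finite-time criteria, one for survival and one for extinction. The second requires that, at some time $T\le r^{-2}$, static particles have density much smaller than $r$ while the height still fluctuates. It is proved by induction on scales. Few static particles can only perturb the height slightly, and a fluctuating height forces many particles across the origin, which kills static particles. Applying both criteria at time $0$ proves Theorem~\ref{thm:main}.

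In Section~\ref{sec:weak} we apply them at a time of order $r^{-2}$ to prove Theorem~\ref{thm:asympt}. This needs the rate equations with small relative error up to that time. It also needs a lower bound on $\sigma$, which we obtain by following the discrepancy created by one extra particle. Section~\ref{sec:decay} deduces Theorem~\ref{thm:decay}.

\section{Proof of Theorem~\ref{thm:main}: Phase transition}\label{sec:main}

The two criteria are as follows.

\begin{proposition}\label{prop:survival}
For $s\le t$, we have $b(s)-b(t)\le2c(s)-2c(t)$. In particular, $b(\infty)>0$ as soon as $b(s)>2c(s)$ for some $s$.
\end{proposition}

\begin{proposition}\label{prop:extinction}
For every $\sigma_0>0$ there is $\eps=\eps(\sigma_0,\lambda)>0$ with the following property. If, for some $T\in[0,r^{-2}]$,
\[\sigma(T)\ge\sigma_0\qquad\text{and}\qquad p\,\bigl\|(1-\lambda r)^{N_T}\bigr\|_8\le\eps r,\]
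then $t^{3/4}b(t)$ is bounded, and $\sigma(t)\ge\sigma_0/2$ for all $t\ge r^{-2}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $p>1/2$, then $b(0)>2c(0)$. If $p\le1/2$, then $\sigma(0)\ge1/\sqrt2$, and Proposition~\ref{prop:extinction} applies with $T=0$ whenever $p\le\eps r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:survival}]
Each static particle annihilated during $(s,t]$ is paired with a distinct moving particle, annihilated at the same time and started within distance $t$. It suffices to count these pairs in a long interval.
\end{proof}

The rest of this section proves Proposition~\ref{prop:extinction}.

\subsection{A priori estimates}

\begin{lemma}\label{lem:disc}
Add one particle, with its marks, to a configuration. At all times, the sets of living particles in the two systems differ by exactly one particle, called the \emph{discrepancy}.
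\end{lemma}

\begin{proof}
Go through the meetings in chronological order. The two systems evolve identically, except when the discrepancy meets a particle $j$ that is alive in both and forms a reactive pair with it. In one system both particles then die, while in the other $j$ stays alive. Thus $j$ becomes the discrepancy.
\end{proof}

\begin{lemma}\label{lem:conc}
Let $F$ be a function of the marked configuration in a bounded interval. Suppose that deleting a particle started in $[i,i+1)$ always changes $F$ by at most $D_i$. Then, for all $A>0$ and all $\mu\in\R$ with $|\mu|\max_iD_i\le A$,
\[\log\E\,e^{\mu(F-\E F)}\le C_A\,\mu^2\sum_iD_i^2 .\]
In particular, if $F$ is $H_t(I)$, or the number of particles of a given velocity alive in $I$ at time $t$, then
\begin{equation}\label{eq:fourth}
\E(F-\E F)^4\le C(1+t+|I|)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Reveal the cells $[i,i+1)$ from left to right, together with the marks of the pairs whose two members have been revealed. Let $Y_i$ be the conditional expectation of $F$ given the past and cell $i$, minus the same quantity with cell $i$ emptied. Using the same future in both terms shows that $|Y_i|\le D_in_i$, where $n_i$ is the Poisson number of particles in the cell.

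The martingale increment is $Y_i$ minus its conditional mean. Given the past, the inequalities $\log x\le x-1$ and $e^x-1-x\le x^2e^{|x|}$ yield
\[\log\E\,e^{\mu(Y_i-\E Y_i)}\le\E\bigl[e^{\mu Y_i}-1-\mu Y_i\bigr]\le\mu^2D_i^2\,\E\bigl[n_i^2e^{An_i}\bigr].\]
This proves the first claim. For the second, Lemma~\ref{lem:disc} allows $D_i=1$ on $O(1+t+|I|)$ cells and $D_i=0$ elsewhere. Take $\mu=\pm(1+t+|I|)^{-1/2}$.
\end{proof}

For $t\ge1$, the heights $H_t$ of consecutive blocks of length $2t$ form a stationary $1$-dependent sequence. It follows from \eqref{eq:fourth} that $\sigma(t)\le C$, and that
\begin{equation}\label{eq:blocks}
\bigl|\Var H_t(I)-\sigma(t)^2|I|\bigr|\le Ct\qquad\text{when $|I|$ is a multiple of $2t$.}
\end{equation}

\begin{lemma}\label{lem:upper}
For all $t>0$, we have $c(t)\le C\bigl(\frac1{rt}+\frac1{\sqrt t}\bigr)$. In particular, $c(t)\le C/(rt)$ for $t\le r^{-2}$.
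\end{lemma}

\begin{proof}
Let $t\ge1$. Consider two groups of particles alive at time $t$: the right-moving ones in $(0,t]$, and the left-moving ones in $(t,2t]$. Every line of the first group meets every line of the second during $(t,2t]$. Hence those members that are still alive at time $2t$ form no reactive pair.

Let $n=t\,c(2t)$. Suppose that $c(2t)\ge c(t)/4$ and that $n\ge C_0\sqrt t$, for a large constant $C_0$. By \eqref{eq:fourth}, with probability at least $1/2$ each group has at most $5n$ members, of which at least $n/2$ are alive at time $2t$. The marks between the two groups are independent of the state at time $t$. A union bound over the sets of survivors gives
\[\tfrac12\le2^{10n}(1-r)^{n^2/4},\]
so that $n\le C/r$. With $g(t)=\frac1{rt}+\frac1{\sqrt t}$, we have shown that $c(2t)\le\max(c(t)/4,\,Cg(t))$. Since $g(2t)\ge g(t)/2$, and $c\le g$ on $(0,2]$, the lemma follows by induction.
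\end{proof}

\subsection{The extinction criterion}

The induction alternates between the next two lemmas.

\begin{lemma}\label{lem:sigma}
If $0\le s\le u$, $u\ge1$ and $b(s)\sqrt u\le1$, then $|\sigma(u)-\sigma(s)|\le C\,(b(s)\sqrt u)^{1/3}$.
\end{lemma}

\begin{lemma}\label{lem:persist}
Let $\sigma_1>0$ and $\gamma\in(0,1)$. There are integers $M\ge K\ge8$, depending only on $\sigma_1$, $\gamma$ and $\lambda$, with the following property. Let $u_0\ge r^{-2}$, and set $u_j=K^ju_0$ and $x_j=Mu_j$. If $n\ge1$ and
\[\sigma(u_j)\ge\sigma_1,\qquad b(u_j)\sqrt{u_j}\le1/M\qquad\text{for }j=1,\dots,n,\]
then
\[\E\bigl[(1-\lambda r)^{N_{x_n}-N_{u_0}}\bigr]\le K^{-\gamma n}.\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:extinction}]
Take $K$ and $M$ from Lemma~\ref{lem:persist} with $\sigma_1=\sigma_0/2$ and $\gamma=6/7$, and let $u_0=r^{-2}$. We prove by induction that
\begin{equation}\label{eq:induction}
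b(x_n)\le\eps r\,K^{-3n/4}\qquad\text{for all }n\ge0 .
\end{equation}
By \eqref{eq:tagged} we have $b(T)\le\eps r$, which gives the case $n=0$.

Let $n\ge1$ and assume \eqref{eq:induction} for smaller indices. Since $b$ is nonincreasing,
\[b(u)\sqrt u\le(KM)^{3/4}\,\eps\,(u/u_0)^{-1/4}\qquad\text{for }u_0\le u\le x_n.\]
Apply Lemma~\ref{lem:sigma} from $T$ to $u_0$, and then along successive doublings. The errors form a geometric series, so $|\sigma(u)-\sigma(T)|\le C(KM)^{1/4}\eps^{1/3}$ for $u_0\le u\le x_n$.

If $\eps$ is small enough, depending only on $\sigma_0$ and $\lambda$, we thus have $\sigma(u)\ge\sigma_0/2$ and $b(u)\sqrt u\le1/M$ in this range. Lemma~\ref{lem:persist} applies. Since $T\le u_0$, formula \eqref{eq:tagged} and H\"older's inequality give
\[b(x_n)\le p\,\bigl\|(1-\lambda r)^{N_T}\bigr\|_8\;\E\bigl[(1-\lambda r)^{N_{x_n}-N_{u_0}}\bigr]^{7/8}\le\eps r\,K^{-3n/4}.\]
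This completes the induction, and both conclusions follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sigma}]
For each static particle of $I$ annihilated during $(s,u]$, take the velocity of its partner, and let $V(I)$ be the sum of these velocities. Annihilations between two moving particles preserve the height. Therefore $H_u(I)=H_s(I)-V(I)$, up to an error that is at most a constant times the number of particles started within $3u$ of the endpoints of $I$. This error does not contribute to $\sigma$.

By reflection symmetry, $V$ is centered. Its values on consecutive blocks of length $u$ are $2$-dependent, and $|V(J)|\le B_s(J)$ for each block $J$. Write $\beta=b(s)\sqrt u\le1$. Then $\E B_s(J)=\beta\sqrt u$, and $\E B_s(J)^4\le Cu^2$ by \eqref{eq:fourth}. Hence
\[\E B_s(J)^2\le\bigl(\E B_s(J)\bigr)^{2/3}\bigl(\E B_s(J)^4\bigr)^{1/3}\le C\beta^{2/3}u.\]
It follows that $\Var V(I)\le C\beta^{2/3}|I|$ for any union $I$ of consecutive blocks. We conclude by the triangle inequality in $L^2$.
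\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:persist}]
\textit{Crossings dominate the height.} We claim that, for $u\ge0$ and $x>0$,
\begin{equation}\label{eq:flux}
N_{u+x}-N_u\ge-H_u((0,x])-B_u((0,x]).
\end{equation}
Indeed, a left-moving particle alive in $(0,x]$ at time $u$ either crosses the origin by time $u+x$ or is annihilated on the way. In the second case, its partner is either a static or right-moving particle that was alive in $(0,x]$ at time $u$, or a right-moving particle that crossed the origin after time $u$. Distinct particles have distinct partners, which proves \eqref{eq:flux}. The mirror inequality holds on $[-x,0)$.

\medskip\noindent\textit{A single scale.} Let $K\ge8$, and let $M\ge K$ be a multiple of $8$. For $1\le j\le n$, set $J_j=(2x_{j-1},\,2x_{j-1}+x_j/4]$ and
\[W_j^+=\frac1{\sqrt{x_j}}\Bigl(\sup_{x\in J_j}\bigl(-H_{u_j}((2x_{j-1},x])\bigr)-B_{u_j}(J_j)\Bigr).\]
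Let $W_j^-$ be the same quantity for the reflected configuration. Since $u_j\le x_{j-1}$, the variable $W_j^+$ depends only on particles started in $(x_{j-1},x_j]$. The $2n$ variables $W_j^\pm$ are thus independent.

Cut $J_j$ into $M/8$ blocks of length $2u_j$. Their heights, divided by $\sqrt{u_j}$, form a stationary centered $1$-dependent sequence. Its fourth moments are at most $C$, and its asymptotic variance $2\sigma(u_j)^2$ lies in $[2\sigma_1^2,C]$. Donsker's invariance principle holds uniformly over such sequences; one reduces to independent summands by deleting every $L$-th term, with $L$ large.

Consequently, as $M\to\infty$, the maximum of the partial sums of either sign, divided by $\sqrt{x_j}$, is uniformly close in distribution to $\frac12\sigma(u_j)|Z|$, where $Z$ is standard normal. The latter variable has density at most $2/\sigma_1$. Moreover $\E B_{u_j}(J_j)/\sqrt{x_j}\le M^{-1/2}$. So there is $C_1$, depending only on $\sigma_1$, such that for each $K$ we can choose $M$ to ensure that
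\begin{equation}\label{eq:onescale}
\P(W_j^\pm\le w)\le C_1\,(w+K^{-1/2})\qquad\text{for all }w\ge0.
\end{equation}

\medskip\noindent\textit{Combining the scales.} Let $k=2n\log K$, and let $\mathcal E$ be the event $\{N_{x_n}-N_{u_0}\le k/(\lambda r)\}$. Apply \eqref{eq:flux} and its mirror image with $u=u_j$ and $x\in J_j$, noting that $u_j+x\le x_j$. On $\mathcal E$ we obtain $W_j^\pm\le U_j/\sqrt K$ for all $j$, where
\[U_j=\frac1{\sqrt{x_{j-1}}}\Bigl(\frac k{\lambda r}+\bigl|H_{u_j}((0,2x_{j-1}])\bigr|+\bigl|H_{u_j}([-2x_{j-1},0))\bigr|+B_{u_j}([-2x_{j-1},2x_{j-1}])\Bigr).\]

Let $U=U_1+\dots+U_n$. Using $r\sqrt{x_0}\ge1$, the bound \eqref{eq:fourth} and the hypothesis on $b(u_j)$, we get $\E U\le2k/\lambda+Cn\le Cn\log K$.

Deleting a particle changes $U_j$ by at most $x_{j-1}^{-1/2}$, and only if the particle starts within $3x_{j-1}$ of the origin. Lemma~\ref{lem:conc} therefore applies to $U$ with $D_i=C(x_0+|i|)^{-1/2}$ for $|i|\le x_n$, and $D_i=0$ otherwise. Here $\sum_iD_i^2\le Cn\log K$. Taking $\mu=1$, we find a constant $C_2$, depending only on $\lambda$, such that
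\[\P(U>An)\le K^{-2n},\qquad\text{where }A=C_2\log K.\]

On $\{U\le An\}$, the positive integers $m_j=\lceil U_j\rceil$ have sum at most $(A+1)n$. There are at most $(e(A+1))^n$ such sequences. For each fixed sequence, independence, \eqref{eq:onescale} and the inequality of arithmetic and geometric means give
\[\P\bigl(W_j^\pm\le m_j/\sqrt K\text{ for all $j$ and both signs}\bigr)\le\prod_{j=1}^n\frac{C_1^2(m_j+1)^2}K\le\Bigl(\frac{C_1^2(A+2)^2}K\Bigr)^n.\]
Outside $\mathcal E$, the variable to be estimated is at most $e^{-k}=K^{-2n}$. Altogether,
\[\E\bigl[(1-\lambda r)^{N_{x_n}-N_{u_0}}\bigr]\le2K^{-2n}+\Bigl(\frac{e\,C_1^2(C_2\log K+2)^3}K\Bigr)^n.\]
Since $C_1$ and $C_2$ do not depend on $K$ or $M$, this is at most $K^{-\gamma n}$ once $K$ is large enough.
\end{proof}

\section{Proof of Theorem~\ref{thm:asympt}: Weak reactivity}\label{sec:weak}

In this section we assume that $r$ and $\lambda r$ are at most $1/2$. Define
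\[y(t)=2r\int_0^tc(s)\,ds,\qquad z(t)=\lambda r\int_0^tb(s)\,ds,\qquad \eta(t)=\bigl(r^2\max(t,1)\bigr)^{1/3}.\]
The first proposition is the integrated form of \eqref{eq:rate}. The second says that the initial fluctuations are damped by at most the factor $e^{-z}$, up to a small error.

\begin{proposition}\label{prop:rate}
For $t\le r^{-2}$, we have
\[c(t)=\tfrac{1-p}2\,e^{-y(t)-z(t)+O(\eta(t))},\qquad b(t)=p\,e^{-\lambda y(t)+O(\eta(t))},\]
and the second estimate also holds for $p\,\|(1-\lambda r)^{N_t}\|_8$ in place of $b(t)$.
\end{proposition}

\begin{proposition}\label{prop:response}
Let $1\le T\le r^{-2}$, and suppose that $b(t)\le A/(rt)$ for all $t\in(0,T]$. Then
\[\sigma(T)\ge\sqrt{1-p}\,\bigl(e^{-z(T)}-C_A\,\eta(T)^{1/2}\bigr).\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:asympt}]
By Theorem~\ref{thm:main}, we may assume that $p\le1/2$. Set
\[\kappa=\frac{\lambda p}{1-p},\qquad G(y)=\int_0^ye^{(1-\lambda)s}\,ds.\]
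Proposition~\ref{prop:rate} gives $(e^y)'=(1-p)\,r\,e^{-z+O(\eta)}$ and $(1-e^{-z})'=\kappa\,e^{(1-\lambda)y}\,y'\,e^{O(\eta)}$. Since $\eta$ is nondecreasing, integration yields, for $t\le r^{-2}$,
\begin{align}
e^{y(t)}-1&=r\,e^{O(1)}\int_0^te^{-z(s)}\,ds,\label{eq:y}\\
1-e^{-z(t)}&=\kappa\,G(y(t))\,e^{O(\eta(t))}.\label{eq:z}
\end{align}
We work at time $T=\theta r^{-2}$, where $\theta\in(0,1]$ is chosen below independently of $r$. For small $r$ we have $T\ge1$ and $\eta(T)=\theta^{1/3}$.

\medskip\noindent\textit{Survival.} Suppose that $b(\infty)=0$. By Proposition~\ref{prop:survival} and Lemma~\ref{lem:upper}, $b(T)\le2c(T)\le Cr/\theta$. Proposition~\ref{prop:rate} and \eqref{eq:z} then give
\begin{equation}\label{eq:necessary}
e^{\lambda y(T)}\ge\frac{\theta p}{Cr}\qquad\text{and}\qquad\kappa\,G(y(T))\le e^{C\theta^{1/3}}.
\end{equation}
Fix $\delta>0$.
\begin{enumerate}[a)]
\item Let $\lambda=1$ and $p\ge(1+\delta)/\log(1/r)$. Then $y(T)\ge(1-o(1))\log(1/r)$, so $\kappa G(y(T))\ge1+\delta-o(1)$. This contradicts \eqref{eq:necessary} if $\theta$, and then $r$, is small.
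\item Let $\lambda<1$, $\theta=1$ and $p\ge r^{1-\lambda}$. For small $r$ we have $y(T)\ge1$, hence
\[\kappa\,G(y(T))\ge C^{-1}p\,e^{(1-\lambda)y(T)}\ge C^{-1}(p/r^{1-\lambda})^{1/\lambda}.\]
So \eqref{eq:necessary} forces $p\le Cr^{1-\lambda}$.
\item Let $\lambda>1$ and $p\ge p_*+\delta$. Then $y(T)\to\infty$ and $G(y(T))\to1/(\lambda-1)$. As $\kappa$ is increasing in $p$ and equals $\lambda-1$ at $p_*$, this again contradicts \eqref{eq:necessary} if $\theta$, and then $r$, is small.
\end{enumerate}
These estimates are uniform in $p$, and prove the upper bounds on $\pc^+$.

\medskip\noindent\textit{Extinction.} Fix $\delta>0$, and assume in the three respective cases that
\[p\le\frac{1-\delta}{\log(1/r)},\qquad p\le a\,r^{1-\lambda},\qquad p\le p_*-\delta,\]
where $a\le1$ is a small constant. By \eqref{eq:y}, $y(T)\le\log(1/r)+C$. In each case, therefore, $\kappa G(y(T))\le1-2\delta'$ for small $r$, where $\delta'>0$ depends only on $\delta$ and $\lambda$. In the second case we can take $\delta'=1/4$, because $\kappa G(y(T))\le Ca$.

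If $\theta$ is small, \eqref{eq:z} gives $e^{-z}\ge\delta'$ on $[0,T]$. Then \eqref{eq:y} gives $e^{y(t)}\ge1+\delta'rt/C$, and Proposition~\ref{prop:rate} yields
\begin{equation}\label{eq:bsmall}
b(t)\le p\,\bigl\|(1-\lambda r)^{N_t}\bigr\|_8\le C_\delta\,p\,(1+rt)^{-\lambda}\qquad\text{for }t\le T.
\end{equation}
It follows that $rt\,b(t)\le C_\delta$ on $[0,T]$. This is immediate for $\lambda\ge1$, and for $\lambda<1$ it comes from $p\,(rt)^{1-\lambda}\le(r^2t)^{1-\lambda}\le1$. The constant does not depend on $\theta$ or $a$. By Proposition~\ref{prop:response}, we can thus fix $\theta$ so that $\sigma(T)\ge\delta'/2$.

Let $\eps$ be given by Proposition~\ref{prop:extinction} for $\sigma_0=\delta'/2$. At $t=T$, the right-hand side of \eqref{eq:bsmall} is at most
\[C_\delta\,\theta^{-\lambda}\,(p\,r^{\lambda-1})\,r.\]
The factor $p\,r^{\lambda-1}$ tends to $0$ in the first and third cases, and is at most $a$ in the second. Hence this quantity is at most $\eps r$ when $a$ and $r$ are small. Proposition~\ref{prop:extinction} applies, which proves the lower bounds on $\pc^-$.
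\end{proof}

\subsection{Validity of the rate equations}

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
Fix $v\in\{0,1\}$ and $t\le r^{-2}$, and write $\eta=\eta(t)$. Note that $r\le\eta\le1$. Consider the ray $s\mapsto vs$. Give each particle of velocity $w\ne v$ a weight $\rho$, equal to the reaction probability of the pair of velocities $(v,w)$. Let $S$ be the sum of $\rho$, and $\Pi$ the product of $1-\rho$, over the particles that cross the ray while alive by time $t$.

As in \eqref{eq:tagged}, $\E\Pi$ equals $b(t)/b(0)$ if $v=0$, and $c(t)/c(0)$ if $v=1$. Living particles of velocity $w$ cross the ray at a mean rate equal to $|v-w|$ times their density. Hence $\E S$ equals $\lambda y(t)$ if $v=0$, and $y(t)+z(t)$ if $v=1$. It therefore suffices to show that
\begin{equation}\label{eq:goal}
e^{-\E S-C\eta}\le\E\Pi\le\|\Pi\|_8\le e^{-\E S+C\eta}.
\end{equation}
We have $e^{-(1+Cr)S}\le\Pi\le e^{-S}$, and $r\,\E S\le Cr^2t\le C\eta$. The first inequality in \eqref{eq:goal} thus follows from Jensen's. The last one is trivial if $t<2$, since then $\E S\le Cr$.

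Assume $t\ge2$. We replace $S$ by a sum of counts at fixed times, to which Lemma~\ref{lem:disc} applies. Let $L$ be such that $1\le2^{-L}t<2$. For $0\le j<L$, divide $(2^{-j-1}t,\,2^{-j}t]$ into
\[m_j=\bigl\lceil2^{j/4}/\eta\bigr\rceil\]
equal steps. For each step $(s,s']$, take the total weight of the particles that cross the ray during the step and are still alive at time $s'$. Let $F$ be the sum of these weights over all steps. Then $F\le S$.

The mean weight lost in a step is at most $Cr(s'-s)$ times the decrease of the total density $2c+b$ during the step. By Proposition~\ref{prop:survival} and Lemma~\ref{lem:upper}, the total decrease after time $2^{-j-1}t$ is at most $4c(2^{-j-1}t)\le C2^j/(rt)$. Crossings before time $2^{-L}t$ have mean weight at most $Cr$. Consequently,
\[\E S-\E F\le Cr+C\sum_j\frac1{m_j}\le C\eta.\]

The contribution of a step is a weighted count of particles alive in $[-s',s']$ at time $s'$. Deleting one particle changes it by at most $Cr$, and only if that particle starts in $[-2s',2s']$. A particle started in $[i,i+1)$ can therefore affect only the scales $j$ with $2^{-j}t\ge(1+|i|)/4$. So Lemma~\ref{lem:conc} applies to $F$ with
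\[D_i=\frac{Cr}\eta\Bigl(\frac t{1+|i|}\Bigr)^{1/4}\quad\text{for }|i|\le2t+1,\qquad D_i=0\quad\text{otherwise}.\]
Since $\eta^3=r^2t$, we have $\max_iD_i\le Cr^{1/3}t^{-1/12}\le C$ and $\sum_iD_i^2\le Cr^2t/\eta^2=C\eta$. Taking $\mu=-8$ gives
\[\E\Pi^8\le\E e^{-8F}\le e^{-8\E F+C\eta}\le e^{-8\E S+C\eta},\]
which completes the proof of \eqref{eq:goal}.
\end{proof}

\subsection{Persistence of the initial fluctuations}

\begin{proof}[Proof of Proposition~\ref{prop:response}]
In this proof, constants may depend on $A$. Add a right-moving particle at the origin, with independent marks. Let $X_t\in[-t,t]$ be the position of the discrepancy at time $t$. Let $q_t$ be its velocity if it is alive in the enlarged system, and the opposite of its velocity otherwise. The addition thus changes $H_t(I)$ by $q_t\mathbf 1_{\{X_t\in I\}}$.

\medskip\noindent\textit{Reduction to the discrepancy.} Let $I'$ be the $T$-neighborhood of an interval $I$. We compute $\E[H_T(I)H_0(I')]$ by the Mecke formula. By translation invariance, the effect on $\E H_T(I)$ of adding a right-moving particle at $x$ integrates over $x\in I'$ to $|I|\,\E q_T$. By reflection, a left-moving particle has the opposite effect. Hence
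\[\E[H_T(I)H_0(I')]=(1-p)\,|I|\,\E q_T.\]
Since $\Var H_0(I')=(1-p)(|I|+2T)$, the Cauchy--Schwarz inequality gives $\sigma(T)\ge\sqrt{1-p}\;\E q_T$. It remains to prove that
\begin{equation}\label{eq:q}
\E q_T=e^{-z(T)}+O\bigl(\eta(T)^{1/2}\bigr).
\end{equation}

\medskip\noindent\textit{Local counts.} Let $1\le s\le T$. By Lemma~\ref{lem:upper} and the hypothesis, all densities at time $s$ are at most $C/(rs)$. For each velocity and each interval $J\subset[-5s,5s]$, consider the absolute deviation from its mean of the number of particles of that velocity alive in $J$ at time $s$, in the original system. Let $\Delta$ be $1$ plus the supremum of these deviations. We claim that
\begin{equation}\label{eq:Delta}
\|r\Delta\|_2\le C\eta(s).
\end{equation}
Cut $[-5s,5s]$ into $m=\lceil1/\eta(s)\rceil$ equal pieces, each of mean count at most $C\eta(s)/r$. By \eqref{eq:fourth}, the largest deviation over the $m$ initial segments has $L^4$ norm at most $Cm^{1/4}\sqrt s\le C\eta(s)^{5/4}/r$. Counts are monotone in the interval, so rounding the endpoints of $J$ proves \eqref{eq:Delta}.

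\medskip\noindent\textit{One step.} Let $s'=s+\ell\le T$, with $0<\ell\le\eta(s)^{1/2}s$. Condition on all positions and velocities, and on the marks of the pairs whose lines meet by time $s$. The other marks remain independent.

Let $\mathcal C$ be the set of particles alive in both systems at time $s$, and let $Q$ be the number of those within distance $4\ell$ of $X_s$. Then $rQ\le C(\ell/s+r\Delta)$, so that $\E(rQ)^2\le C\eta(s)$.

Consider the particles $j\in\mathcal C$ whose line meets that of the current discrepancy during $(s,s']$. Let $\rho_j$ be the reaction probability of this pair, and let $d_j$ be the change in $q$ when the discrepancy passes to $j$. Let $E_j$ be the event that this pair is reactive, and that neither of its members is reactive with any other particle of $\mathcal C$ whose line it meets during $(s,s']$.

The events $E_j$ are disjoint, and $\rho_j(1-CrQ)\le\P(E_j)\le\rho_j$. On $E_j$ we have $q_{s'}-q_s=d_j$. If none of these pairs is reactive, then $q_{s'}=q_s$. The remaining event has probability at most $\sum_j(\rho_j-\P(E_j))\le C(rQ)^2$. The conditional mean of $q_{s'}-q_s$ is therefore
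\[\sum_j\rho_jd_j+O\bigl((rQ)^2\bigr).\]

Suppose that the discrepancy is moving. Then $d_j=0$ for an oncoming particle $j$, since both the velocity and the system are switched. For a static $j$ we have $d_j=-q_s$, and there are $b(s)\ell+O(\Delta)$ such particles.

Suppose that the discrepancy is static, so that $q_s=0$. Then $d_j=1$ for the particles coming from one side and $d_j=-1$ for those coming from the other. There are $c(s)\ell+O(\Delta)$ of each kind.

In both cases, $\sum_j\rho_jd_j=-\lambda r\,b(s)\,\ell\,q_s+O(r\Delta)$. Taking expectations and using \eqref{eq:Delta}, we get
\[\E q_{s'}=\bigl(1-\lambda r\,b(s)\ell\bigr)\,\E q_s+O(\eta(s)).\]
Since $(r\,b(s)\ell)^2\le C\eta(s)$, this can be rewritten as
\begin{equation}\label{eq:step}
\E q_{s'}=e^{-(z(s')-z(s))}\,\E q_s+O\bigl(\eta(s)+r\ell\,(b(s)-b(s'))\bigr).
\end{equation}

\medskip\noindent\textit{Summation.} Let $s_0=1$ and $s_{i+1}=\min(T,\,s_i+\eta(s_i)^{1/2}s_i)$, until $T$ is reached. For $1\le u\le T$, at most $1+\eta(u)^{-1/2}$ steps start in $[u,2u)$. Their errors in \eqref{eq:step} add up to at most
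\[C\eta(u)^{1/2}+C\eta(u)^{1/2}\,ru\,b(u)\le C\eta(u)^{1/2}.\]
Summing over the powers of two $u\le T$ gives $O(\eta(T)^{1/2})$. The exponential factors in \eqref{eq:step} are at most $1$, so errors are not amplified. Finally, both $\E q_1$ and $e^{-z(1)}$ are $1-O(r)$. This proves \eqref{eq:q}.
\end{proof}

\section{Asymptotics of densities}\label{sec:decay}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Each lower bound on $\pc^-$ was obtained by checking the hypotheses of Proposition~\ref{prop:extinction} for all smaller $p$. It thus suffices to show that these hypotheses make $p$ fluctuation-dominated. We already know that they imply $b(t)\sqrt t\to0$, and $\sigma(t)\ge\sigma_0/2$ for large $t$.

Let $\gamma<1$, and take $K$ and $M$ from Lemma~\ref{lem:persist} with $\sigma_1=\sigma_0/2$. If $u_0$ is large enough, the hypotheses of that lemma hold for every $n$. By \eqref{eq:tagged}, $b(x_n)\le K^{-\gamma n}$, so $t^\gamma b(t)$ is bounded. Hence $b(t)\le t^{-1+o(1)}$.

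Lemma~\ref{lem:upper} shows that $\sqrt t\,c(t)$ is bounded as $t\to\infty$. For the lower bound, let $I=(0,2mt]$. By \eqref{eq:blocks}, we can choose $m=m(\sigma_0,\lambda)$ so that $\E H_t(I)^2\ge t$ for all large $t$. Since $\E H_t(I)^4\le C_mt^2$, H\"older's inequality gives
\[4mt\,c(t)\ge\E|H_t(I)|\ge\frac{(\E H_t(I)^2)^{3/2}}{(\E H_t(I)^4)^{1/2}}\ge\frac{\sqrt t}{C_m}.\qedhere\]
\end{proof}

\end{document}
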